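# The Lorentz gas with randomly displaced scatterers: a sharp criterion for the Boltzmann limit, and the crossover to superdiffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wennberg derived the linear Boltzmann equation, on average over configurations, for discs of radius $r$ displaced from $\mathbb Z^2$ by $r^\alpha$, $0<\alpha<1$. We find the necessary and sufficient condition for this limit, in every dimension, for every lattice and every displacement law. The limit holds for typical individual configurations, and sufficiency needs no lattice structure. For uniform displacements of $\mathbb Z^d$ we also prove an invariance principle on diverging time scales. It shows exactly when the Boltzmann diffusivity ceases to be correct.

## 1. Setting and results

Fix $d\ge2$. The scatterers are balls of radius $r$ with independent random centres $Y_i$, whose laws may depend on $r$. Scatterers may overlap, and may be absent with positive probability. Limits are taken as $r\to0$.

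We rescale lengths by $a=r^{d-1}$. The centres become $X_i=aY_i$ and the radius becomes $\epsilon=r^d$, so $a^d=\epsilon^{d-1}$. Let $\mu_i$ be the (sub-probability) law of $X_i$. We assume that $\Lambda=\sum_i\mu_i$ is locally finite.

Let $\mathbb S$ be the unit sphere, with normalized measure $dv$ and surface measure $dn$. Let $\sigma$ be the volume of the unit ball of $\mathbb R^{d-1}$, and $B_R$ the closed ball of radius $R$ about $0$.

Write $Z^r_z(t)=(x(t),v(t))$ for the rescaled billiard orbit from $z\in\mathbb R^d\times\mathbb S$. A particle starting inside a scatterer is left at rest. The flow is defined almost everywhere and preserves $dz=dx\,dv$.

The *Boltzmann flight* $Z_z$ moves freely and, at rate $\sigma$, changes $v$ to $v'=v-2(v\cdot n)n$, where $n$ has law $\sigma^{-1}(v\cdot n)_-\,dn$. The law $Q(v,dv')$ of $v'$ has density proportional to $|v-v'|^{3-d}$. The forward equation is
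$$\partial_tf+v\cdot\nabla_xf=\int_{\mathbb S}(v\cdot n)_-\,\big(f(x,v')-f(x,v)\big)\,dn.\tag{1}$$

### Previous results

For Poisson scatterers, (1) was derived by Gallavotti [Ga], and for almost every configuration by Boldrighini, Bunimovich and Sinai [BBS]. Spohn [Sp] allowed laws with bounded, convergent correlation functions. Thinned planar lattices were treated in [CPR, RW].

For lattices, (1) fails [BGW]. Marklof and Strömbergsson identified the limit for lattices and other structured sets [MS1, MS3]. Marklof and Vinogradov [MV] found the free path law for lattices with random displacements of order $r$.

For larger displacements, the best result I know is Wennberg's [W]. It treats $\mathbb Z^2$ with displacements $r^\alpha\xi_p$, $0<\alpha<1$, where $\xi_p$ has a smooth, radial, compactly supported density. It concerns bounded times and averages over configurations.

For long times, Lutsko and Tóth [LT, To] proved diffusion in the Poisson case. Marklof and Tóth [MT] and Bálint, Bruin and Terhesiu [BBT] proved $T\log T$ superdiffusion for small periodic scatterers.

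### New results

Put $m=\epsilon^{d-1}\Lambda$ and
$$J_R(h)=\epsilon^{d-1}(\Lambda\otimes\Lambda)\{(y,y')\in B_R\times B_R:\ |y-y'|\le h\}.$$

**Theorem 1.** *Assume that $m\to dx$ vaguely, and that $J_R(a)=O(1)$ and $J_R(\epsilon)\to0$ for every $R$. Let $f_0$ be a probability density, $T>0$, and $F$ a bounded continuous function on the Skorokhod space $D([0,T],\mathbb R^d\times\mathbb S)$. Then:*

*(a) $\int f_0(z)\,|\mathbb EF(Z^r_z)-\mathbb EF(Z_z)|\,dz\to0$.*

*(b) At each time, the averaged particle density converges in $L^1$ to the solution of (1) with datum $f_0$.*

*(c) $\int f_0(z)F(Z^r_z)\,dz\to\int f_0(z)\mathbb EF(Z_z)\,dz$ in probability. The convergence is almost sure along any sequence with $r_n^{d(d-1)}\log n\to0$.*

**Corollary 2 (general point sets).** *Let $\mathcal P\subset\mathbb R^d$ satisfy $R^{-d}\#(\mathcal P\cap RD)\to|D|$ for every box $D$. Assume $\sum_{j\in\mathbb Z^d\cap B_R}N_j^2=O(R^d)$, where $N_j=\#(\mathcal P\cap(j+[0,1)^d))$. Let $Y_p=p+\xi_p$, with independent $|\xi_p|\le1$ such that $\sup_{p,y}\mathbb P(|\xi_p-y|\le r)\to0$. Then (a)–(c) hold.*

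Indeed, $m\to dx$, and $J_R(a)$ is at most $a^d$ times the number of pairs in $\mathcal P\cap B_{R/a+1}$ at distance at most 3, which is $O(1)$. For $J_R(\epsilon)$ this bound gains the factor $\sup_{p,y}\mathbb P(|\xi_p-y|\le r)$.

The corollary covers regular cut-and-project sets of unit density. It also covers almost every realization of any ergodic stationary point process with unit intensity and finite second moments.

**Theorem 3 (sharp criterion).** *Let $\mathcal L$ be a lattice of covolume one and $Y_p=p+\xi_p$, $p\in\mathcal L$, with $\xi_p$ i.i.d. of arbitrary law $\nu_r$. The following are equivalent.*

*(i) $q_r:=\sup_y\nu_r(y+B_r+\mathcal L)\to0$.*

*(ii) Conclusions (a)–(c) hold.*

*(iii) For initial data uniform on $B_1\times\mathbb S$, the averaged law of $Z^r$ converges weakly to that of $Z$ on every bounded time interval.*

In particular, let $\xi_p$ be distributed as $\delta(r)\xi$, with $\delta\le1$ and $\xi$ of fixed law. Then **the Boltzmann limit holds if and only if $\xi$ has no atoms and $\delta/r\to\infty$**. This is because, by tightness, (i) is then equivalent to $\sup_y\mathbb P(|\xi-y|\le r/\delta)\to0$.

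Finally, define
$$A_d=\frac{2^{1-d}\sigma}{d(d+1)\zeta(d)}.$$

**Theorem 4 (long times).** *Let $Y_p=p+\delta\xi_p$, $p\in\mathbb Z^d$, with $\xi_p$ i.i.d. uniform in $B_1$. Let $\delta=\delta(r)$ and $T=T(r)$ satisfy*
$$\delta/r\to\infty,\qquad T\to\infty,\qquad T^2\delta\log(1/r)\to0.$$
*Put*
$$\Sigma^2=\frac{d+1}{2d\sigma}+\frac{A_d}{d}\Big(\frac r\delta\Big)^{d-1}\log T .$$
*For every initial density $f_0$, the process $(x(Tt)-x(0))/(\Sigma\sqrt T)$, $0\le t\le1$, converges in law to standard Brownian motion. Its conditional law given the scatterers converges in probability to the same limit.*

The first term of $\Sigma^2$ is the variance of the Boltzmann flight. The coefficient $A_d/d$ is the superdiffusion constant of [MT]. So, within the stated range, the Boltzmann diffusivity is correct exactly when $\log T=o((\delta/r)^{d-1})$.

For example, take $d=2$, $\delta=r\log(1/r)$ and $T=r^{-s}$ with $0<s<1/2$. Then (1) holds on bounded time intervals, yet $\Sigma^2\to\frac38+\frac{s}{2\pi^2}$, whereas (1) predicts $\frac38$. I do not claim that the upper restriction on $T$ is optimal.

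**Borrowed ideas.** Lemma 6 uses the Fourier mechanism of velocity averaging [GLPS]. The use of empty corridors follows [BGW], and $A_d$ is the tail constant found for the periodic gas in [MS2]. The resampled process in §4 is that of [CPR, RW, W]. We also use a concentration-compactness decomposition in the manner of P.-L. Lions, and Gordin's martingale approximation.

By approximation in $L^1$, it suffices to prove the convergence statements for continuous, compactly supported $f_0$.

## 2. Proof of Theorem 1

### 2.1 Concentration

Fix a configuration, one scatterer, and a Borel set $E\subset\mathbb S$. Invariance of $dz$ gives the flux bound
$$\big|\{z:\text{ the orbit leaves this scatterer during }[0,T]\text{ with velocity in }E\}\big|\le\sigma\epsilon^{d-1}T\int_Edv.\tag{2}$$

**Lemma 5.** *Let $|F|\le1$ be a measurable function of the path on $[0,T]$, $T\ge1$, and let $f_0$ be supported in $B_R\times\mathbb S$. Put $G=\int f_0F(Z^r_z)\,dz$ and $c_*=C\|f_0\|_\infty T\epsilon^{d-1}$. Then*
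$$\mathbb P(|G-\mathbb EG|>u)\le2\exp\Big(-\frac{u^2}{2c_*^2\Lambda(B_{R+T+1})+2c_*u}\Big).$$

*Proof.* Deleting scatterer $i$ affects only orbits that start in it or hit it. By (2), it changes $G$ by at most $c_*\mathbf 1(X_i\in B_{R+T+1})$. The resulting value is independent of $X_i$.

Reveal the centres one at a time. The $i$-th increment of the Doob martingale of $G$ is then bounded by $2c_*$ and has conditional variance at most $c_*^2\mu_i(B_{R+T+1})$. The claim is Bernstein's inequality for martingales [Fr]. ∎

For fixed $T$ and $u$ the bound is $2\exp(-c\,\epsilon^{1-d})$. So (a) implies (c), by Borel–Cantelli.

Also (a) implies (b). With $\iota(x,v)=(x,-v)$, reversibility shows that the averaged density is $\mathbb Ef_0(\iota Z^r_{\iota z}(t))$. The same formula with $Z$ gives the solution of (1). These functions have a common compact support, and (a) gives convergence in $L^1_{\rm loc}$.

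It remains to prove (a).

### 2.2 Equidistribution in thin tubes

Choose rotations $R_v$, measurable in $v$, with $R_ve_1=v$. Define *tube coordinates* $(s,b)\in\mathbb R\times\mathbb R^{d-1}$ by
$$\Psi_{x,v}(s,b)=x+R_v(s,\epsilon b).$$
Let $\Lambda^{x,v}$ and $\mu_i^{x,v}$ be $\Lambda$ and $\mu_i$ in these coordinates. For $0\le g\in C_c^\infty(\mathbb R^d)$, set
$$D_g(x,v)=\Big|\Lambda^{x,v}(g)-\int g\Big|+\sup_i\mu_i^{x,v}(g).$$

**Lemma 6.** *For every ball $B$ and all such $g,\tilde g$,*
$$\int_{B\times\mathbb S}D_g^2\,dx\,dv\to0,\qquad\int_{B\times\mathbb S}D_{g*\tilde g}\;m(dx)\,dv\to0.$$

*Proof.* For a finite signed measure $\nu$, put $\mathcal G\nu(x,v)=\epsilon^{1-d}\int g\circ\Psi_{x,v}^{-1}\,d\nu$. Then $\mathcal Gm=\Lambda^{x,v}(g)$ and $\mathcal G(dx)=\int g$.

For fixed $v$, $\mathcal G$ is a convolution whose multiplier has squared modulus at most $C(1+|k\cdot v|)^{-2}(1+\epsilon|k|)^{-d}$. Integrating in $v$ gives
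$$\|\mathcal G\nu\|_2^2\le C\int\frac{|\hat\nu(k)|^2\,dk}{(1+|k|)(1+\epsilon|k|)^d}.\tag{3}$$

For $\nu\ge0$, let $\mathcal J(h)=\nu\otimes\nu\{|y-y'|\le h\}$. This is comparable to the sum of the squared masses of the cubes in a grid of side $h$. Hence
$$\mathcal J(h)\le C(1+h/h')^d\mathcal J(h'),\qquad \int_{|k|\le1/h}|\hat\nu|^2\le Ch^{-d}\mathcal J(h).$$
The second bound is Plancherel's theorem for $\nu*\mathbf 1_{B_{ch}}$.

Take a continuous cutoff $0\le\chi\le1$, supported in some $B_R$ and equal to one on all tubes relevant to $x\in B$. Let $q=J_R(\epsilon)$. The hypotheses and the first bound give
$$J_R(h)\le C(h/a)^d+C\min\{1,\ q(1+h/\epsilon)^d\}.\tag{4}$$
For $\nu=\chi m$, the dyadic shell $|k|\asymp1/h$ contributes to (3) at most
$$C(\epsilon/h)^{d-1}(1+\epsilon/h)^{-d}J_R(h).$$
By (4) and $a^d=\epsilon^{d-1}$, the sum over dyadic $h\le\eta$ is at most $C(\eta+q^{1-1/d})$. For $\nu=\chi\,dx$, these shells contribute at most $C\eta$.

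On $|k|\le1/\eta$, the transform of $\chi(m-dx)$ tends to zero boundedly. Letting $r\to0$ and then $\eta\to0$ handles the first term of $D_g$.

For the second term, bound $\sup_i\mu_i^{x,v}(g)^2$ by the sum over $i$, and apply (3) to each $\epsilon^{d-1}\chi\mu_i$. Now $J_R(h)$ is replaced by its part coming from $\sum_i\mu_i\otimes\mu_i$. That part is at most $\min\{m(B_R),J_R(h)\}$, so it obeys (4) without the term $(h/a)^d$. The frequencies $|k|\le1$ contribute $O(\epsilon^{d-1})$. The total is $O(q^{1-1/d}+\epsilon^{d-1})$, which proves the first claim.

Finally, $D_{g*\tilde g}(y,v)\le\int\tilde g(u)D_g(\Psi_{y,v}u,v)\,du$. Substituting $x=\Psi_{y,v}u$ gives, for a larger ball $B'$,
$$\int_BD_{g*\tilde g}(y,v)\,m(dy)\le\int_{B'}D_g(x,v)\,\Lambda^{x,v}(\tilde g(-\,\cdot))\,dx.$$
The second claim follows from the first by Cauchy–Schwarz. ∎

Choose countably many functions $\varphi_j=g_j*\tilde g_j$ such that every nonnegative $C_c$ function is a uniform limit of some of them with supports in a common compact set. Put $\Delta=\sum_j2^{-j}\min(1,D_{\varphi_j})$. If $\Delta(x_r,v_r)\to0$, then
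$$\Lambda^{x_r,v_r}\to ds\,db\ \text{ vaguely},\qquad\sup_i\mu_i^{x_r,v_r}\to0\ \text{ on compact sets}.\tag{5}$$
Property (5) persists when $x_r$ is moved by $O(\epsilon)$, since this is a bounded translation in tube coordinates.

Let $z$ have law $f_0\,dz$. By Lemma 6 and (2), for every fixed $T$,
$$\Delta(z)+\max_{\text{collisions in }[0,T]}\Delta(\text{centre hit},\ \text{outgoing velocity})\to0\quad\text{in probability}.\tag{6}$$

### 2.3 Induction on the collisions

Let $z=(x_0,v_0)$. Let $x_j$ be the $j$-th collision point, $v_j$ the outgoing velocity, and $s_j$ the preceding flight time. Put $H_n=(z,s_1,v_1,\dots,s_n,v_n)$. Let $\mathcal W$ be the closed $\epsilon$-neighbourhood of the path up to $x_n$.

Let $\mathcal R_n$ be the event that:

- the first $n$ collisions exist, are transversal, and involve distinct scatterers;
- each of these scatterers touches the path up to $x_n$ only once;
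- no other centre lies in $\mathcal W$.

We prove by induction that, for bounded continuous $\psi$,
$$\mathbb E[\psi(H_n)\mathbf 1_{\mathcal R_n}\mid z]\to\mathbb E^{\rm Boltz}_z\,\psi(H_n)\quad\text{in }L^1(f_0\,dz).\tag{7}$$
For $n=0$ this holds because $x_0$ is covered with probability $O(\epsilon)$.

Assume (7) for $n$. Condition on $z$, on $\mathcal R_n$, and on the labels and centres of the $n$ scatterers hit. These data determine $\mathcal W$, and the only constraint on the other centres is that they avoid $\mathcal W$. So the other centres remain independent, with laws $\mu_i(\,\cdot\setminus\mathcal W)/(1-\mu_i(\mathcal W))$.

Call a history *generic* if $v_n\ne\pm v_j$ for $0\le j<n$, and $x_j\notin x_n+\mathbb Rv_n$ for $1\le j<n$. Generic histories form an open set of full measure for the Boltzmann flight.

Consider any sequence of conditionings, with $r\to0$, for which $H_n$ converges to a generic history and the $n+1$ values of $\Delta$ appearing in (6) tend to zero. Then (5) holds at every $(x_j,v_j)$, $0\le j\le n$. This has three consequences.

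1. We have $\sup_i\mu_i(\mathcal W)\to0$, because $\mathcal W$ is covered by the images of a fixed compact set under the maps $\Psi_{x_j,v_j}$.
2. In the tube coordinates at $(x_n,v_n)$, the part of $\mathcal W$ in any compact set lies in at most $n+1$ slabs of $s$-width $O(\epsilon)$. This uses $v_n\neq\pm v_j$. So its $\Lambda$-mass tends to zero.
3. Omitting the $n$ used labels changes the intensity on compact sets by $o(1)$.

Thus, in these coordinates, the remaining centres are independent points with uniformly vanishing individual probabilities, and their total intensity tends to $ds\,db$. Their Laplace functional converges to that of the unit Poisson process.

Almost surely, this Poisson process has a unique first point $(s,b)$ in $\{s>0,\ |b|<1\}$, and no point on the boundary of that set. Here $s$ is exponential with rate $\sigma$, and $b$ is independent and uniform. A uniform impact parameter produces the velocity law $Q$.

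The new ray misses the old scatterers: the last one by convexity, and the others by genericity. Hence the conditional probability of $\mathcal R_{n+1}$ tends to one, and the conditional law of $(s_{n+1},v_{n+1})$ tends to $\sigma e^{-\sigma s}ds\,Q(v_n,dv')$.

Since the sequence was arbitrary, this convergence is uniform on compact sets of generic histories as the values of $\Delta$ tend to zero. By (6) and (7), these conditions hold with probability arbitrarily close to one. The one-step Boltzmann kernel preserves bounded continuous functions, so (7) follows for $n+1$.

By sandwiching between continuous functions, (7) extends to bounded $\psi$ that are continuous almost everywhere for the limit law. Apply it to $F\cdot\mathbf 1(s_1+\dots+s_n>T)$ and to $\mathbf 1(s_1+\dots+s_n>T)$, and let $n\to\infty$. This proves (a). ∎

## 3. Resonant directions and the proof of Theorem 3

Let $\Pi$ be the set of primitive vectors of the dual lattice $\mathcal L^*$, modulo sign. Given $L,\delta>0$, put
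$$\|k\|_v=L|k\cdot v|+2\delta|k|,\qquad\omega=\frac1{L\delta^{d-1}}.$$

**Lemma 7.** *As $\delta,\omega\to0$, with $R$ fixed,*
$$\sum_{k\in\Pi}\int(1-\|k\|_v)_+\,dv\sim A_d\,\omega,\qquad\sum_{k\ne k'\in\Pi}\int\mathbf 1(\|k\|_v\le R,\ \|k'\|_v\le R)\,dv=O(\omega^2).$$
*Consequently, when $\delta$ and $\omega$ are small, the set of $v$ with $\|k\|_v\le1$ for some $k\in\Pi$ has measure at least $A_d\omega/2$.*

*Proof.* A coordinate of $v$ has density $(d-1)\sigma/|\mathbb S|$ at zero, where $|\mathbb S|$ is the surface area. Since $L\to\infty$, the $k$-th term of the first sum is, uniformly in $k$,
$$(1+o(1))\,\frac{(d-1)\sigma}{|\mathbb S|}\,\frac{(1-2\delta|k|)_+^2}{L|k|}.$$
Primitive vectors have density $1/\zeta(d)$. So the sum is asymptotic to
$$\frac{(d-1)\sigma}{2\zeta(d)L}(2\delta)^{1-d}\int_0^1(1-s)^2s^{d-2}\,ds=A_d\omega.$$

In the second sum, $|k|,|k'|\le N:=R/\delta$ and $|k\wedge k'|\ge c$. The projection of $v$ onto the plane of $k,k'$ lies in a centred parallelogram of area $O(L^{-2}|k\wedge k'|^{-1})$ and diameter $O(N/L)=O(\omega)$. For $d=2$ this is impossible when $\omega$ is small.

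For $d\ge3$, the projection has bounded density near zero. For fixed $k$ and $s\ge1$, there are $O(Ns^{d-1})$ vectors $k'$ within distance $s$ of $\mathbb Rk$. Therefore
$$\sum_{k\neq k'}|k\wedge k'|^{-1}\le C\sum_k\big(N+N^{d-1}/|k|\big)\le CN^{2d-2}.$$
This gives the bound $O(\omega^2)$. The last assertion follows from Bonferroni's inequality. ∎

*Proof of Theorem 3.* The measure $\Lambda$ is $a\mathcal L$-periodic, with mass one per cell. So $m\to dx$, $J_R(a)=O(1)$ and $J_R(\epsilon)\le C_Rq_r$. Thus (i) implies (ii), which implies (iii).

Suppose (i) fails, so that $q_r>q_0>0$ along a sequence. We work in unscaled coordinates. Fix a small $\eta>0$ such that
$$\frac{1-q_0}{(1-\eta)(1-\sqrt{2\eta})}<1-\frac{q_0}2.$$

*Removing the concentrated mass.* Remove from $\nu_r$ its restriction to a set $y+B_r+\mathcal L$ of mass greater than $q_0$. Suppose that, for some $M$ and infinitely many $r$, the remainder gives mass greater than $\eta$ to a set $y+B_{Mr}+\mathcal L$. Then pass to that subsequence and remove this set too. This step can be repeated at most $1/\eta$ times.

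We end with a fixed number $N$ of periodized balls of radius at most $M_0r$, and a remainder $\nu'$ of mass at most $1-q_0$. For every fixed $M$, eventually $\sup_y\nu'(y+B_{Mr})\le\eta$.

*Avoiding the removed balls.* Fix a large $t$. Let $\mathcal C=\mathcal C(x,v)$ be the closed $r$-neighbourhood of the segment $x+[0,t/a]v$. Apply Lemma 7 with $L=Nt/(a\eta)$ and $\delta=N(M_0+1)r/\eta$, so that $\omega$ is a constant multiple of $1/t$.

We obtain a set $V$ of directions of measure at least $c/t$, with $c$ independent of $t$ and $r$. For each $v\in V$ there is $k\in\Pi$ with
$$(t/a)|k\cdot v|+2(M_0+1)r|k|\le\eta/N.$$
The tube $\mathcal C$ can meet a given periodized ball only if $k\cdot x \bmod 1$ lies in an interval of this length. Hence $\mathcal C$ avoids all $N$ of them for $x$ in a set $E_v\subset\mathbb R^d/\mathcal L$ of measure at least $1-\eta$.

*The remaining scatterers.* Put $\gamma_p=\nu'(\mathcal C-p)$, and write $\perp$ for projection onto $v^\perp$. Then $\gamma_p^2\le\eta+Y(v)$, where
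$$Y(v)=\nu'\otimes\nu'\{|y-y'|>Mr,\ |(y-y')^\perp|\le2r\},\qquad\int Y\,dv\le CM^{1-d}.$$
Choose $M$ large in terms of $t$. Then $Y\le\eta$ on at least half of $V$. For those directions all $\gamma_p\le\sqrt{2\eta}$, so $1-\gamma_p\ge\exp(-\gamma_p/(1-\sqrt{2\eta}))$.

For every $v$,
$$\int_{\mathbb R^d/\mathcal L}\sum_p\gamma_p\,dx\le(1-q_0)|\mathcal C|=(1-q_0)\sigma t+o(1).$$
For $x\in E_v$, the probability that $\mathcal C$ contains no centre is $\prod_p(1-\gamma_p)$. Jensen's inequality on $E_v$, together with periodicity, gives
$$\liminf\ \mathbb P(\text{no collision in }[0,t])\ge\frac{c'}t\,e^{-(1-q_0/2)\sigma t}$$
along our subsequence.

For large $t$ this exceeds $e^{-\sigma t}$. Paths of constant velocity form a closed set, so (iii) fails by the portmanteau theorem. ∎

## 4. Proof of Theorem 4

Put $\theta=r/\delta$ and $\kappa=\theta^{d-1}$. Both $\theta$ and $\delta$ tend to zero. For the geometry we use unscaled lengths, so a flight of duration $t$ has length $t/a$.

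### 4.1 The resampled process

The *patches* $p+B_{\delta+r}$ are disjoint. In the *resampled process*, $\xi_p$ is drawn afresh whenever the particle enters patch $p$. For a start outside the patches, it can be coupled to agree with the true process until some patch is entered twice.

Record the oriented line $p+\delta w+\mathbb Rv$, with $w\perp v$, as $\ell=(v,w)$, and put $d\ell=dv\,dw$. Let $e_\theta^2(v,\cdot)$ be the density of
$$W=\xi^\perp+\theta b,$$
where $b$ is independent of $\xi$ and uniform in the unit ball of $v^\perp$. The line meets the scatterer with probability $\gamma(\ell)=\sigma\kappa\,e_\theta(\ell)^2\le C\kappa$. Let $\pi=e_\theta^2\,d\ell$, a probability measure.

**Collisions.** Write the collision point as $p+\delta y$, with $y=w+sv$, and let $n$ be the normal there. Then $\xi_p=y-\theta n$. Given a collision on $\ell$, the pair $(s,n)$ has density proportional to
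$$(v\cdot n)_-\,\mathbf 1(|y-\theta n|\le1),\tag{8}$$
whose total mass is $\sigma|B_1|e_\theta(\ell)^2$. Let $K$ be the resulting Markov kernel from the incoming line $\ell$ to the outgoing line $\ell'$.

If $\ell\sim\pi$, then $(y,v,n)$ has density (8) divided by $\sigma|B_1|$. This law is invariant under $(v,v')\mapsto(-v',-v)$. So $K$ preserves $\pi$, and $K^*$ is $K$ conjugated by reversal of orientation.

**Flights.** Follow a straight line from a uniform point of $(\mathbb R^d/\mathbb Z^d)\times\mathbb S$. Date each patch crossing by its closest approach to the lattice point, and retain it independently with probability $\gamma(\ell)$. The retained crossings form a stationary marked point process, with intensity $\sigma$ and mark law $\pi$.

Its Palm measure describes a flight of the resampled particle from $\ell'\sim\pi$. The Palm measure is invariant under the shift to the next point [DV], so the next incoming line also has law $\pi$.

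Let $\tau$ be the gap to that point. Let $S(t)$ be the probability that the stationary process has no point in $(0,t]$. The Palm inversion formula gives
$$S(t)=\sigma\,\mathbb E(\tau-t)_+.\tag{9}$$
(The process is almost surely nonempty, by Lemma 9(a) below.)

We thus obtain a stationary chain $(\ell_j,\ell'_j,\tau_j)$. The transition operator of $(\ell_j)$ is $P=KV$, where the flight kernel $V$ preserves $\pi$.

### 4.2 A uniform spectral gap

**Lemma 8.** *(a) For small $\theta$, the norm of $K$ on mean-zero functions in $L^2(\pi)$ is at most $1-c$, with $c>0$ independent of $\theta$.*

*(b) If $\|h_\theta\|_{L^2(\pi)}=O(1)$ and $\|h_\theta\|_{L^1(\pi)}\to0$, then $\|Kh_\theta\|_{L^2(\pi)}\to0$.*

*Proof.* Formula (8) defines $K=K_\theta$ also for $\theta=0$. Transport $K_\theta$ to an operator $\tilde K_\theta$ on $L^2(d\ell)$ by the isometry $h\mapsto he_\theta$, extending it by zero. We show that $\tilde K_\theta\to\tilde K_0$ in norm and that $\tilde K_0$ is compact.

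*Step 1: lines near the edge of the patch.* Let $0\le\theta\le1/4$, $\rho=1+\theta$, and $u=u(\ell)=\rho^2-|w|^2$. Expanding squares shows that the constraint in (8) is equivalent to
$$\theta|y-\rho n|^2\le\rho^2-|y|^2=u-s^2.$$
Put $\alpha=\min(1,\sqrt{u/\theta})$. For each $s$, the admissible normals have area $O(\alpha^{d-1})$.

For $-\sqrt u/2\le s<0$, the admissible normals include the cap of radius $\alpha/4$ about $y/|y|$, and $v\cdot y<0$. So the total mass of (8) is at least $c\sqrt u\,\alpha^d$.

Now suppose that $u(\ell')\le\tilde u\le2u$. Since $u(\ell')=u-s^2+(y\cdot v')^2$, the variable $s$ lies in a set of length $O(\tilde u/\sqrt u)$. Moreover,
$$2|v\cdot n|\,|y\cdot n|=|y\cdot(v-v')|\le C\sqrt u.$$
We bound the integral of (8) over such $n$ in two cases.

- If $u\le\theta$, the constraint forces $y\cdot n\ge1/2$. Then $|v\cdot n|\le C\sqrt\theta\,\alpha$, and the integral is $O(\sqrt\theta\,\alpha^d)$.
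- If $u>\theta$, then $\alpha=1$ and the integral is $O(u^{1/4})$. This is trivial for $u\ge1/2$. Otherwise $|y|\ge1/2$, and one of $|v\cdot n|$, $|y\cdot n|$ is $O(u^{1/4})$.

Hence, for both $K$ and $K^*$,
$$K(\ell,\{\ell':u(\ell')\le\tilde u\})\le C(\tilde u/u)(\theta+u)^{1/4}.$$

Let $E_j=\{2^{-j-1}<u/\rho^2\le2^{-j}\}$. By Cauchy–Schwarz, $\|\mathbf 1_{E_i}K\mathbf 1_{E_j}\|^2\le\sup_{E_i}K(\cdot,E_j)$. Using this for $j\ge i$, and the adjoint for $j<i$, we get
$$\|\mathbf 1_{E_i}K\mathbf 1_{E_j}\|\le C\,2^{-3|i-j|/8}\big(\theta+2^{-\max(i,j)}\big)^{1/8}.$$
Let $G=\{|w|\le1-\eta\}$ and $\theta\le\eta/2$. Outside $G$ we have $u\le C\eta$. Schur's test on the blocks gives
$$\|\tilde K_\theta-\mathbf 1_G\tilde K_\theta\mathbf 1_G\|\le C\eta^{1/8}.\tag{10}$$

*Step 2: convergence.* The densities (8) for $\theta$ and for $0$ differ only where $\big||y|-1\big|\le\theta$. A line in $G$ meets this shell in length $O_\eta(\theta)$.

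Let $h,h'$ be supported in $G$. By Cauchy–Schwarz, the two values of $\mathbb E[h(\ell)h'(\ell')]$ differ by at most $C_\eta\theta\|h\|_{L^2(d\ell)}\|h'\|_{L^2(d\ell)}$. Also $e_\theta\to e_0$ uniformly, and $e_0$ is bounded below on $G$. With (10), this gives $\|\tilde K_\theta-\tilde K_0\|\to0$.

*Step 3: compactness.* Write $h(y,v)$ for the value of $h$ on the line through $y$ with direction $v$. The bilinear form of $K_0$ is
$$\frac1{|B_1|}\int_{B_1}\iint h(y,v)\,h'(y,v')\,Q(v,dv')\,dv\,dy.$$
The operator $Q$ has an integrable, rotation-invariant kernel. It is therefore the norm limit of its truncations to finitely many spherical harmonics.

By (10), it suffices to show that $\mathsf Ah(y)=\int h(y,v)\phi(v)\,dv$ is compact from $L^2(G)$ to $L^2(B_1)$ for bounded $\phi$. This holds because $\mathsf A\mathsf A^*$ has a kernel bounded by $C|y-y'|^{1-d}$ on $B_1\times B_1$.

*Step 4: conclusion.* Suppose $\|K_0h\|=\|h\|$. Then $h(y,v')=(K_0h)(y,v)$ almost everywhere, since $Q$ has an almost everywhere positive density. So $h$ depends only on $y$. Being constant along lines, it is constant.

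By compactness, $\|\tilde K_0-e_0\otimes e_0\|<1$, and (a) follows from norm convergence. In (b), $h_\theta e_\theta\to0$ weakly in $L^2(\{|w|<1\})$. Compactness and norm convergence then give the claim. ∎

### 4.3 The free flights

**Lemma 9.** *(a) For fixed $t>0$, $S(t)\to e^{-\sigma t}$. For $t\ge1$, $S(t)\le e^{-\sigma t/2}+C\kappa/t$.*

*(b) The variables $\tau$ are uniformly integrable, and $\mathbb E[\tau\mid\ell']\to1/\sigma$ in $L^1(\pi)$.*

*(c) Uniformly for $t\ge1/\theta$, $S(t)=(A_d+o(1))\,\kappa/t$.*

*Proof.* Let $M_t(x,v)$ be the sum of $\gamma$ over the crossings dated in $(0,t]$. Then $S(t)=\mathbb E\prod(1-\gamma)$, and
$$e^{-(1+C\kappa)M_t}\le\prod(1-\gamma)\le e^{-M_t}.\tag{11}$$

We use the notation of Lemma 7 with $L=t/a\ge1$, so that $\omega=\kappa/t$. Let $\varrho$ be the density of $LUv+\delta W$, where $U$ is independent of $W$ and uniform on $[0,1]$. Then
$$M_t(x,v)=\sigma t\sum_{p\in\mathbb Z^d}\varrho(p-x).$$
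Its mean in $x$ is $\sigma t$. The Fourier decay of the indicator of a ball gives
$$|\hat M_t(k)|^2\le Ct^2(1+L|k\cdot v|)^{-2}(1+\delta|k^\perp|)^{-d-1}.$$
Also $1+\|k\|_v\le C(1+L|k\cdot v|)(1+\delta|k^\perp|)$. Integrate separately over $|k\cdot v|\le|k|/2$ and over its complement. On the complement use $\int(1+\delta|k^\perp|)^{-d-1/2}dv\le C(1+\delta|k|)^{1-d}$. This yields
$$\sum_{k\ne0}\int(1+\|k\|_v)^{1/2}|\hat M_t(k)|^2\,dv\le Ct^2\sum_{k\neq0}\frac{(1+\delta|k|)^{1/2-d}}{L|k|}\le Ct^2\omega.\tag{12}$$

**(a)** By (12), $\mathbb E|M_t-\sigma t|^2\le C\kappa t$. Now use (11) and Chebyshev's inequality.

**(b)** Uniform integrability follows from (9) and (a). For $0<\eta<t$, Campbell's formula and monotonicity give
$$\sigma\eta\,\mathbb E_{\rm Palm}|M_t-\sigma t|\le\mathbb E\big[M_\eta\big(|M_t-M_\eta-\sigma t|+|M_{t+\eta}-\sigma t|\big)\big]\to2\sigma^2\eta^2.$$
As $\eta$ is arbitrary, (11) gives $\mathbb P(\tau>t\mid\ell')\to e^{-\sigma t}$ in $L^1(\pi)$. Integrate in $t$, using uniform integrability.

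**(c)** For $k\in\Pi$, let $\varrho_k$ be the density of $k\cdot(LUv+\delta W)$. Its support is an interval $I_k$ with
$$|I_k|=L|k\cdot v|+2(1+\theta)\delta|k^\perp|=(1+o(1))\|k\|_v,$$
uniformly in $k$ and $v$.

*Lower bound.* If $k\cdot x+I_k$ contains no integer, then $M_t=0$. This event has probability $\int(1-|I_k|)_+\,dv$ and forces $\|k\|_v\le2$. Lemma 7 and Bonferroni's inequality give $S(t)\ge(A_d-o(1))\omega$.

*Upper bound.* Fix $0<\beta<1/2$ and a large $R$. The vector $(U,W)$ is supported in a cylinder. For small $\theta$, its density is bounded below, uniformly in $\theta$, on the concentric $(1-\beta/2)$-dilate. Hence $\varrho_k\ge c'_\beta/|I_k|$ on the concentric interval $I_k'$ of length $(1-\beta)|I_k|$.

The sum of the Fourier modes of $M_t$ lying in $\mathbb Zk$ is
$$M^{(k)}=\sigma t\sum_{j\in\mathbb Z}\varrho_k(j-k\cdot x).$$
If $k\cdot x+I_k'$ contains an integer, it contains at least $|I_k|/4$ integers. So $M^{(k)}\ge c_\beta t$ outside a set of $x$ of measure $(1-|I'_k|)_+$. Here $c_\beta\in(0,\sigma]$ does not depend on $R$.

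By Lemma 7, outside a set of directions of measure $O_R(\omega^2)$, at most one $k\in\Pi$ has $\|k\|_v\le R$. Compare $M_t$ with $M^{(k)}$ if there is such a $k$, and with $\sigma t$ if there is none. The difference contains only modes with $\|\cdot\|_v>R$. By (12), its mean square is at most $Ct^2\omega R^{-1/2}$.

Chebyshev's inequality and Lemma 7, with $L$ and $\delta$ multiplied by $1-\beta+o(1)$, now give
$$S(t)\le e^{-c_\beta t/2}+\big((1-\beta)^{-d}A_d+o(1)\big)\omega+O_R(\omega^2)+Cc_\beta^{-2}R^{-1/2}\omega.$$
For $t\ge1/\theta$ we have $\omega\ge t^{-d}$, so the first term is $o(\omega)$. Let $r\to0$, then $R\to\infty$, then $\beta\to0$. ∎

Set $\tau_*=T^{1/4}+\kappa^{1/4}T^{1/2}$, so that $\tau_*=o(\sqrt T)$. By (9) and Lemma 9(a),
$$T\,\mathbb P(\tau>\tau_*)\le CT\,S(\tau_*/2)/\tau_*\to0.\tag{13}$$
Also by (9),
$$\sigma\mathbb E[\tau^2;\tau\le\tau_*]=2\int_0^{\tau_*}S(t)\,dt+O\big(\tau_*S(\tau_*/2)\big),$$
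and the error term is $o(1)$.

By Lemma 9(a), the integral up to $\min(\tau_*,1/\theta)$ tends to $1/\sigma$. For the rest, use Lemma 9(c) and $\kappa\log_+(\theta\tau_*)=\frac12\kappa\log T+o(1)$. We obtain
$$\sigma\mathbb E[\tau^2;\tau\le\tau_*]=\frac2\sigma+A_d\,\kappa\log T+o(\Sigma^2).\tag{14}$$

### 4.4 The invariance principle for the stationary chain

Let $N=\lceil2\sigma T\rceil$. By Lemma 8(a), $P=KV$ has norm at most $1-c$ on mean-zero functions. We use two consequences.

First, for a function $G_j$ of $(\ell_j,\ell_j',\tau_j)$, covariances decay geometrically. Hence
$$\operatorname{Var}\sum_{j\le n}G_j\le Cn\operatorname{Var}G_1.\tag{15}$$

Second, for a mean-zero function $g$,
$$\mathbb E\max_{n\le N}\Big|\sum_{j\le n}g(\ell_j)\Big|^2\le CN\|g\|_2^2.\tag{16}$$
To see this, put $h=(1-P)^{-1}g$. The sum equals a martingale with increments $h(\ell_{j+1})-Ph(\ell_j)$, plus $h(\ell_1)-h(\ell_{n+1})$. Now apply Doob's inequality.

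Let $v_{j-1}$ and $v_j$ be the directions of $\ell_j$ and $\ell'_j$. A direct computation gives $\int v'\,Q(v,dv')=\lambda v$, with $\lambda=(d-3)/(d+1)$. Put
$$\Xi_j=\tau_jv_j\mathbf 1(\tau_j\le\tau_*),\qquad\Gamma_j=\Xi_j+c_1(v_j-v_{j-1}),\qquad c_1=\frac{\lambda}{\sigma(1-\lambda)}.$$
By the symmetries of the cube, $\Gamma_j$ has mean zero and a scalar covariance matrix.

Let $g(\ell')=\mathbb E[\Xi_j\mid\ell'_j=\ell']$, and write $v$ also for the function giving the direction of a line. By Lemma 9(b) and (14), $g-v/\sigma$ tends to zero in $L^1(\pi)$ and is $O(\Sigma)$ in $L^2(\pi)$. Lemma 8(b) gives $\|K(g-v/\sigma)\|_2=o(\Sigma)$.

By (8) and dominated convergence, $\|Kv-\lambda v\|_2\to0$. The choice of $c_1$ therefore makes
$$\mathcal E(\ell_j):=\mathbb E[\Gamma_j\mid\ell_j]=\big[K(g-v/\sigma)+(1/\sigma+c_1)(Kv-\lambda v)\big](\ell_j)$$
a mean-zero function with $L^2$ norm $o(\Sigma)$. By (16), its partial sums up to $N$ are uniformly $o(\Sigma\sqrt T)$ in probability.

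By Lemma 9(b) and (14),
$$\mathbb E|\Gamma_j|^2=\mathbb E|\Xi_j|^2+\frac{2c_1(1-\lambda)}\sigma+2c_1^2(1-\lambda)+o(1)=(1+o(1))\frac{d\,\Sigma^2}\sigma.$$

The variables $\Gamma_j-\mathcal E(\ell_j)$ are martingale differences bounded by $2\tau_*+C=o(\Sigma\sqrt T)$. By (15), each entry of $\sum_{j\le n}\Gamma_j\otimes\Gamma_j$, $n\le N$, has variance $O(N\tau_*^2\Sigma^2)=o(T^2\Sigma^4)$. Replacing $\Gamma_j$ by $\Gamma_j-\mathcal E(\ell_j)$ changes this sum by $o(T\Sigma^2)$ in $L^1$.

So the martingale
$$t\mapsto\frac1{\Sigma\sqrt T}\sum_{j\le\sigma Tt}\big(\Gamma_j-\mathcal E(\ell_j)\big),\qquad 0\le t\le2,$$
has uniformly vanishing jumps, and its quadratic variation tends in probability to $t\,\mathrm{Id}$. By the martingale functional central limit theorem [EK, Theorem 7.1.4], it converges to standard Brownian motion.

The terms $v_j-v_{j-1}$ telescope, and by (13) no truncation occurs with probability tending to one. Hence $(\Sigma\sqrt T)^{-1}\sum_{j\le\sigma Tt}\tau_jv_j$ has the same limit.

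By (13)–(15) and monotonicity, $T^{-1}\sum_{j\le\sigma Tt}\tau_j\to t$ uniformly, in probability. The actual duration and rescaled displacement of flight $j$ differ from $\tau_j$ and $\tau_jv_j$ by $O(a\delta)$, and $Na\delta\to0$. With high probability every flight lasts $o(\sqrt T)$. A time change gives the invariance principle for the stationary resampled process.

### 4.5 Return to the true dynamics

**Initial data.** Under $f_0$, the law of $(x/a\bmod\mathbb Z^d,\ v)$ has a uniformly bounded density. The particle therefore starts in a patch with probability $O(\delta^d)$. Its first flight time is tight, by Lemma 9(a).

By Palm inversion, any event $E$ concerning the steps $j\ge1$ has probability at most $C\,\mathbb E[\tau_0;E]$, computed in the stationary chain. Since $\tau_0$ is uniformly integrable, events of vanishing stationary probability have vanishing probability under $f_0$.

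So all the convergences in probability in §4.4 persist. The martingale property does not depend on the initial law. Hence the invariance principle holds for the resampled process started from $f_0$.

**Returns to a patch.** A straight flight cannot enter a patch twice. Suppose collision $j$ occurs in patch $p_j$. To enter a previously crossed patch $p\neq p_j$, the velocity $v_j$ must lie in a cap of radius $C\delta/|p-p_j|$.

The explicit density of $Q$ shows that a cap of radius $s$ has $Q$-mass at most $Cs$. By (8), the conditional law of $v_j$, given the past up to $\ell_j$, is at most $Ce_\theta(\ell_j)^{-2}Q(v_{j-1},\cdot)$.

A flight crosses boundedly many patches per unit length. So, over the patches of one flight of duration $O(\tau_*)$,
$$\sum_{p\ne p_j}|p-p_j|^{-1}\le C\log(2+\tau_*/a)\le C\log(1/r).$$
Outside an event of vanishing probability, the conditional probabilities of a return during flights $1,\dots,N$ therefore sum to at most
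$$CN\delta\log(1/r)\sum_{j\le N}e_\theta(\ell_j)^{-2}.$$

Since $\int e_\theta^{-2}\,d\pi\le C$, this expression has stationary mean $O(T^2\delta\log(1/r))=o(1)$. It thus tends to zero in probability under $f_0$ too. For any $\eta>0$, stop just before the sum of conditional probabilities exceeds $\eta$. This shows that a return has probability at most $\eta+o(1)$.

Hence the true and resampled processes agree on $[0,T]$ with probability tending to one. This proves the convergence in law.

**Individual configurations.** Here $\Lambda(B_{R+T+1})\le CT^d\epsilon^{1-d}$. Since $T^2=o(1/r)$, we have
$$T^{d+2}\epsilon^{d-1}=T^{d+2}r^{d(d-1)}\to0.$$
By Lemma 5, the conditional expectation of any bounded path functional, given the scatterers, differs from its mean by $o(1)$ in probability. This completes the proof of Theorem 4. ∎
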